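\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\ep}{\varepsilon}

\title[Spectral rigidity along typical rays]{The sparsity threshold for spectral rigidity along typical geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\g)$ be a closed negatively curved manifold. Cantrell showed that arbitrarily sparse spectrally rigid sets can be selected along almost every ray in $\pi_1(M)$. We prove that along almost every ray \emph{all} subsequences of polynomial growth are spectrally rigid: two distinct marked length spectra agree on only $N^{o(1)}$ of the first $N$ conjugacy classes. This bound is optimal. We also show that any prescribed sequence of times, however sparse, almost surely contains a subsequence all of whose infinite subsets are spectrally rigid. The main ingredient is a quantitative unique continuation property of cross ratios.
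\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\g)$ be a closed connected Riemannian manifold of dimension $n+1\ge2$ with negative sectional curvature, and put $\G=\pi_1(M)$. We write $\Mc$ for the set of smooth negatively curved metrics on $M$. The marked length spectrum $\ell_\h$ of $\h\in\Mc$ assigns to a conjugacy class $[\gamma]$ the length of its closed $\h$-geodesic. Conjecturally it determines $\h$ up to isometry. This was proved for surfaces by Otal \cite{Ot90} and Croke \cite{Cr}, and locally in all dimensions by Guillarmou and Lefeuvre \cite{GL}.

A set $E$ of conjugacy classes is \emph{spectrally rigid} if any two metrics in $\Mc$ whose marked length spectra agree on $E$ have the same marked length spectrum. Many large sets are rigid. Examples are homology classes \cite{GRH1}, sets of positive upper density \cite{DMR}, and sets with full growth rate for every metric \cite{CR}. Recently Cantrell \cite{C2} proved that it suffices for the density of $E$ among geodesics of length less than $T$ to decay more slowly than $T^{-1/2}$, and that this threshold is sharp for Outer Space. All of these sets grow exponentially.

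Small rigid sets can be found along rays. Fix a point $o$ in the universal cover $X$ of $M$, and let $\nu$ be the Patterson--Sullivan measure of $\g$ on $\partial X=\partial\G$. A \emph{rough geodesic ray} to $\xi\in\partial X$ is a sequence $(\xi_k)_{k\ge0}$ in $\G$ such that $\xi_ko\to\xi$ and $d_\g(\xi_ko,\xi_lo)-|k-l|$ is bounded. Extending a theorem of Kapovich \cite{Kap} on free groups, Cantrell \cite[Theorem 1.1]{C1} proved the following. For $\nu$-almost every $\xi$ there is a rough geodesic ray to $\xi$ for which every tail of $([\xi_k])$ is rigid, and from which arbitrarily sparse rigid subsequences can be selected. These subsequences are built inductively from the ray. The theorem leaves open which subsequences are rigid, and in particular how much of the ray can be deleted at will.

Our main result answers the last question.

\begin{theorem}\label{thm.main}
For $\nu$-almost every $\xi$, every rough geodesic ray $(\xi_k)$ to $\xi$ has the following property. If $\g_1,\g_2\in\Mc$ have different marked length spectra, then for every $\ep>0$
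\[
\#\{k\le N:\ell_{\g_1}[\xi_k]=\ell_{\g_2}[\xi_k]\}=O(N^\ep).
\]
In particular, $\{[\xi_{k_i}]:i\ge1\}$ is spectrally rigid for every sequence $k_1<k_2<\cdots$ with $\liminf_{i\to\infty}\log k_i/\log i<\infty$.
\end{theorem}

The exceptional null set does not depend on the metrics or on the sequence $(k_i)$, so both may be chosen with knowledge of $\xi$. No subpolynomial function can replace $N^\ep$.

\begin{theorem}\label{thm.sharp}
Let $F:\N\to[1,\infty)$ satisfy $F(N)=O(N^\ep)$ for all $\ep>0$. For $\nu$-almost every $\xi$ and every rough geodesic ray $(\xi_k)$ to $\xi$, there is $\h\in\Mc$ with $\ell_\h\ne\ell_\g$ such that
\[
\#\{k\le N:\ell_\h[\xi_k]=\ell_\g[\xi_k]\}\ge F(N)\quad\text{for infinitely many }N.
\]
\end{theorem}

The non-rigid sets of Theorem \ref{thm.sharp} depend on $\xi$. A set of times fixed in advance needs no growth condition.

\begin{theorem}\label{thm.sparse}
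Let $A\subset\N$ be infinite. For $\nu$-almost every $\xi$ there is an infinite set $B\subset A$ such that, for every rough geodesic ray $(\xi_k)$ to $\xi$ and all $\g_1,\g_2\in\Mc$ with different marked length spectra,
\[
\frac{|\ell_{\g_1}[\xi_k]-\ell_{\g_2}[\xi_k]|}{\sqrt k}\longrightarrow\infty\quad\text{as $k\to\infty$ in $B$.}
\]
In particular, every infinite subset of $\{[\xi_k]:k\in B\}$ is spectrally rigid.
\end{theorem}

\begin{remark}
For closed manifolds, Theorem \ref{thm.sparse} with $A=\N$ contains both assertions of Cantrell's theorem. Finite sets are never rigid, since a metric can be perturbed away from finitely many closed geodesics. Unlike \cite{C1}, we do not treat manifolds with boundary.
\end{remark}

\subsection{Ideas behind the proof}
Along a typical ray, $\ell_{\g_1}[\xi_k]-\ell_{\g_2}[\xi_k]$ behaves like a random walk. A centred walk on $\mathbb Z$ returns to zero about $\sqrt N$ times, so we must exclude arithmetic structure in the steps. We show that the walk lies in a polynomially small interval with probability smaller than any given power of the time. Smooth metrics admit very small nets, and a union bound then handles all pairs of metrics at once.

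The estimate comes from cross ratios. If $\ell_{\g_1}\neq\ell_{\g_2}$, then the two cross ratios differ by at least $r^C$ somewhere in \emph{every} ball of radius $r$ in the space of geodesics (Proposition \ref{prop.uc}). Indeed, if they did not, the boundary correspondence would be $C^1$ and symplectic. A finite-dimensional approximation then shows that this difference is seen with probability bounded below.

We use several known ideas. The symplectic interpretation of cross ratios is due to Otal \cite{Ot92} and Hamenst\"adt \cite{Ham}. Gogolev and Rodriguez Hertz \cite{GRH2} derived regularity of conjugacies from matching temporal distance functions, under a bunching assumption. A dichotomy between smoothness and quantitative non-integrability appears in the work of Tsujii and Zhang \cite{TZ}. Interpolation on a grid of leaves comes from Journ\'e \cite{Jou}, and Lemma \ref{lem.fd} is a substitute for non-uniform normal forms \cite{KS}. The Fourier argument follows Esseen \cite{Ess} and Hal\'asz \cite{Hal}. The last step in the proof of Theorem \ref{thm.sparse} is modelled on Klee's overcomplete sequences \cite{Kl}.

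\subsection{Organisation of the paper}
Section \ref{sec.prelim} contains background material. In Section \ref{sec.proof} we prove Theorem \ref{thm.main} in four steps: unique continuation, its version for typical words, anti-concentration, and the union bound. Theorems \ref{thm.sparse} and \ref{thm.sharp} are proved in Section \ref{sec.beyond}.

\section{Preliminaries}\label{sec.prelim}

We write $a\lesssim b$ for $a=O(b)$. For $q\ge2$ and $j\ge1$, let $\Mc(q,j)$ be the set of $\h\in\Mc$ with $\|\h\|_{C^q}\le j$, $\h\ge\g/j$ and curvature at most $-1/j$. Every subset of $\Mc(q,j)$ contains an $\eta$-net for the $C^0$ distance of cardinality at most
\begin{equation}\label{eq.net}
\exp\big(O(\eta^{-(n+1)/q})\big),
\end{equation}
see \cite[Section 2.7]{VW}. For two $\eta$-close metrics in $\Mc(q,j)$, distances and marked lengths agree up to a factor $1+O(\eta)$.

\subsection{Gromov products}
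Let $(p|q)$ be the Gromov product at $o$ for a metric $\h\in\Mc$. The products for different metrics are comparable up to multiplicative and additive constants. If the curvature is at most $-a^2$, then $e^{-a(p|q)}$ satisfies the triangle inequality on $X\cup\partial X$ \cite{NS}. Hence
\begin{equation}\label{eq.strong}
(p'|q)=(p|q)+O\big(e^{-a((p|p')-(p|q))}\big)\quad\text{if }(p|p')\ge(p|q)+1.
\end{equation}
Suppose that $d=d_\h(o,\gamma o)$ is large and that $P=(\gamma^{-1}o|\gamma o)\le d/4$. We have $(\gamma^{-i-1}o|\gamma^{-1}o)=d-(\gamma^{-i}o|\gamma o)$. So induction and \eqref{eq.strong} give $(\gamma^{-i}o|\gamma o)=P+O(e^{-ad/2})$ for all $i\ge1$. Since $d_\h(o,\gamma^{i+1}o)-d_\h(o,\gamma^io)=d-2(\gamma^{-i}o|\gamma o)$, we obtain
\begin{equation}\label{eq.length}
\ell_\h[\gamma]=d_\h(o,\gamma o)-2(\gamma^{-1}o|\gamma o)+O(e^{-ad/2}).
\end{equation}

\subsection{Coding and thermodynamic formalism}\label{sec.coding}
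By \cite{Bow,BR}, the geodesic flow $\Phi^t$ of $\g$ is a factor of a suspension, with H\"older roof $\mathfrak r>0$, of a two-sided mixing subshift of finite type $(\Sigma,\sigma)$. The Bowen--Margulis measure corresponds to the Gibbs measure $\mu$ of a H\"older potential on $\Sigma$. We refer to \cite{PP,Rue} for the standard properties of $\mu$. All words below are admissible, and $S_kf=\sum_{i<k}f\circ\sigma^i$.

As $\Sigma$ is totally disconnected, the coding lifts to a continuous map $\pi:\Sigma\to SX$. The element of $\G$ taking $\pi(\sigma x)$ to $\Phi^{\mathfrak r(x)}\pi(x)$ is locally constant in $x$. After recoding it depends only on $x_0$, and we call it $\bar x_0$. For a word $w$, let $\bar w$ be the product of the labels of its letters, and put $\gamma_k(x)=\bar x_0\cdots\bar x_{k-1}$. The point $\gamma_k(x)o$ is at bounded distance from the footpoint of $\Phi^{S_k\mathfrak r(x)}\pi(x)$.

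Let $z(x)=(x^-,x^+)$ be the pair of endpoints of $\pi(x)$. Then $x^+$ depends only on $(x_i)_{i\ge0}$, and $x^-$ only on $(x_i)_{i<0}$. The Bowen--Margulis measure is locally comparable to $\nu\times\nu\times dt$ \cite{Kai}. Therefore the law of $x^+$ is at most a multiple of $\nu$, and a $\G$-invariant set containing $x^+$ for $\mu$-almost every $x$ has full $\nu$-measure.

Conjugation by $\gamma$ takes rough geodesic rays to $\xi$ to rough geodesic rays to $\gamma\xi$. So \emph{it suffices to prove our theorems for $\xi=x^+$ and $\mu$-almost every $x$}. By the Morse lemma, a rough geodesic ray to $x^+$ has the form
\begin{equation}\label{eq.ray}
\xi_k=\gamma_{t(k)}(x)h_k,\qquad t(k)=\max\{t:S_t\mathfrak r(x)\le k\},
\end{equation}
where the $h_k$ lie in a finite subset of $\G$. The map $k\mapsto t(k)$ is a quasi-isometry of $\N$.

For $\h\in\Mc$ put $|w|_\h=d_\h(o,\bar wo)$. Words trace uniform quasi-geodesics for $\h$. Apply \eqref{eq.strong} with $p=\bar w\bar bo$, $p'=\bar w\bar b'o$ and $q\in\{\bar a^{-1}o,\bar a'^{-1}o\}$. We find $\kappa>0$ such that, for $w$ of length $L$,
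\begin{equation}\label{eq.four}
|awb|_\h-|a'wb|_\h-|awb'|_\h+|a'wb'|_\h=O(e^{-\kappa L}).
\end{equation}
Here $a,a',b,b'$ may be empty, and $b,b'$ may be followed by a fixed element of $\G$. In particular the limit
\[
f_\h(x)=\lim_{k\to\infty}\big(|x_0\cdots x_k|_\h-|x_1\cdots x_k|_\h\big)
\]
converges exponentially fast and defines a H\"older function, with $S_kf_\h(x)=d_\h(o,\gamma_k(x)o)+O(1)$. These estimates are uniform on each $\Mc(q,j)$. Every geodesic is coded, so $f_{\g_1}-f_{\g_2}$ is a coboundary only if $\ell_{\g_1}=\ell_{\g_2}$.

\begin{lemma}\label{lem.cancel}
For $\mu$-almost every $x$, every $h\in\G$ and all large $k$, the element $\gamma=\gamma_k(x)h$ satisfies $(\gamma^{-1}o|\gamma o)_\g\le(\log k)^2$. Consequently
\[
\ell_\h[\gamma_k(x)h]=S_kf_\h(x)+O((\log k)^2),
\]
uniformly for $\h$ in each $\Mc(q,j)$.
\end{lemma}

\begin{proof}
Split $x_0\cdots x_{k-1}$ into halves $a$ and $b$. The Gromov product of $\gamma^{-1}o$ with $p=(\bar bh)^{-1}o$ is at least a multiple of $k$. So is that of $\gamma o$ with $y^+$, for any $y$ in the cylinder $[a]$. If the inequality fails, it follows that $(y^+|p)\ge(\log k)^2-O(1)$ for all $y\in[a]$. By the shadow lemma, for fixed $b$ such cylinders have total measure $O(e^{-c(\log k)^2})$. Since $\mu[ab]\lesssim\mu[a]\mu[b]$, the Borel--Cantelli lemma applies. The last assertion follows from \eqref{eq.length}.
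\end{proof}

\subsection{The space of geodesics}\label{sec.geod}
Let $\Gc$ be the set of pairs $(\eta,\xi)$ of distinct points of $\partial X$. A metric $\h\in\Mc$ identifies $\Gc$ with the orbit space of its geodesic flow, and so makes it a smooth symplectic manifold $(\Gc_\h,\omega_\h)$ of dimension $2n$. The \emph{unstable leaves} $\{\eta=\mathrm{const}\}$ and the \emph{stable leaves} $\{\xi=\mathrm{const}\}$ form transverse Lagrangian foliations. We use the following standard facts \cite{FH}.
\begin{itemize}
\item The leaves are smooth and vary continuously in the $C^\infty$ topology. Their tangent planes are H\"older continuous.
\item On compact sets, the distances of the manifolds $\Gc_\h$ and the products of visual distances are all H\"older equivalent.
\item Strong unstable discs of radius $R$ become dense in $S_\h M$ as $R\to\infty$, uniformly in their centres.
\end{itemize}
We write $\alpha\in(0,1)$ for a common H\"older exponent for the metrics under consideration.

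An \emph{adapted chart} at $z\in\Gc$ is a chart $(u,s)\in\R^n\times\R^n$ centred at $z$ in which $\omega_\h=d(s\cdot du)$, and in which the unstable and stable leaves of $z$ are $\{s=0\}$ and $\{u=0\}$. To get one from a Darboux chart, apply an affine symplectic map and then two shears $(u,s)\mapsto(u,s-\nabla\varphi(u))$ and $(u,s)\mapsto(u-\nabla\psi(s),s)$. So for $z$ in a compact set we can choose adapted charts with uniform size and bounds, and with Borel dependence on $z$. The nearby leaves are graphs $s=\nabla\varphi_\eta(u)$ and $u=\nabla\psi_\xi(s)$. At a point $a$ of such a graph, the Hessian of its generating function is $O(|a|^\alpha)$.

For $z=(\eta,\xi)$ and $z'=(\eta',\xi')$, define the cross ratio
\begin{equation}\label{eq.cross}
\Delta_\h(z,z')=c(\eta,\xi)-c(\eta',\xi)-c(\eta,\xi')+c(\eta',\xi'),\qquad c(\eta,\xi)=-2(\eta|\xi)_\h.
\end{equation}
It is $\G$-invariant. If $\gamma^\pm$ are the fixed points of $\gamma$ and $\xi\ne\gamma^\pm$, then \cite{Ot92}
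\begin{equation}\label{eq.period}
|\Delta_\h((\gamma^-,\xi),(\gamma^+,\gamma\xi))|=2\ell_\h[\gamma].
\end{equation}

Let $b_\xi$ be the Busemann function of $\xi$ vanishing at $o$. The contact form restricts to $db_\eta$ over an unstable leaf and to $-db_\xi$ over a stable leaf. Also $b_\eta+b_\xi=c(\eta,\xi)$ along the geodesic $(\eta,\xi)$. Thus, for nearby $z,z'$, we have $\Delta_\h(z,z')=-\oint s\cdot du$, where the integral follows the leaves through $(\eta,\xi),(\eta,\xi'),(\eta',\xi'),(\eta',\xi)$. This has two consequences.

First, $s\cdot du$ equals $d\varphi_\eta$ on unstable leaves and $d(u\cdot s-\psi_\xi)$ on stable leaves. So in any Darboux chart in which the leaves are such graphs, \eqref{eq.cross} remains true with $c$ replaced by
\begin{equation}\label{eq.crit}
\tilde c(\eta,\xi)=\operatorname{crit}_{u,s}\big(\varphi_\eta(u)+\psi_\xi(s)-u\cdot s\big).
\end{equation}
This denotes the value at the critical point, which is the intersection of the two leaves.

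Second, in an adapted chart the quadrilateral with opposite corners $a,b$ has sides of length $O(|a-b|)$ and slope $O((|a|+|b|)^\alpha)$. Hence
\begin{equation}\label{eq.quad}
\Delta_\h(a,b)=Q(a-b)+O\big(|a-b|^2(|a|+|b|)^\alpha\big),\qquad Q(u,s)=u\cdot s.
\end{equation}

\section{Proof of the main theorem}\label{sec.proof}

Until Section \ref{sec.conclude} we fix $\g_1,\g_2\in\Mc$ and write $\ell_i,\Delta_i,\Gc_i,\omega_i$ for the associated objects.

\subsection{Unique continuation for cross ratios}

\begin{proposition}\label{prop.uc}
Suppose that $\ell_1\ne\ell_2$, and let $\mathcal K\subset\Gc$ be compact. There is $C>0$ such that every ball in $\Gc_1$ with centre in $\mathcal K$ and sufficiently small radius $r$ contains points $z,z'$ with $|\Delta_1(z,z')-\Delta_2(z,z')|\ge r^C$.
\end{proposition}

Suppose that the conclusion fails. Then there is a sequence of balls, with centres in a compact set and radii $r\to0$, on which $\Delta_1-\Delta_2$ is \emph{negligible}, meaning $O(r^N)$ for every $N$. We call such a sequence \emph{flat}, and we will show that its existence forces $\ell_1=\ell_2$. We suppress the index of the sequence. Implied constants do not depend on it, and statements hold for all sufficiently large indices. Let $H:\Gc_1\to\Gc_2$ be the identity map, or its expression in a pair of charts.

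We first find a small ball on which $H$ is nearly linear.

\begin{lemma}\label{lem.linear}
Put $K=r^{-2n-1}$, and define $\rho$ by $\rho^{\alpha^2}=K^{-30}$. There are a point $z$ within distance $2r/3$ of the centre of the flat ball, and a matrix $T$ with $\|T^{\pm1}\|\lesssim K$, with the following property. In adapted charts at $z$, the symplectic matrix $S=\operatorname{diag}(T,(T^{\top})^{-1})$ satisfies
\[
|S^{-1}H(a)-a|\lesssim K^6\rho^{1+\alpha}\qquad\text{for }|a|\le4\rho.
\]
\end{lemma}

\begin{proof}
We begin in adapted charts at the centre. Let $B$ be the coordinate ball of radius $cr$, where $c>0$ is a small constant. Write $Q=|\mathsf x|^2-|\mathsf y|^2$, with $\mathsf x=(u+s)/2$ and $\mathsf y=(u-s)/2$. Fix a unit vector $e$ with $Q(e)>0$, and an $n$-plane $P\ni e$ on which $Q$ is positive definite. If $a,b\in 2B$ and $a-b\in P$, then flatness and \eqref{eq.quad} give
\[
|a-b|^2\lesssim Q(Ha-Hb)+o(|Ha-Hb|^2)+\text{negligible}.
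\]
Therefore
\begin{equation}\label{eq.expand}
|a-b|+|Ha-Hb|\lesssim|\mathsf x(Ha)-\mathsf x(Hb)|+\text{negligible}.
\end{equation}

Let $\rho\le\lambda\le cr$. Let $a$ run over the points of $B$ in a translate of a cubic lattice in $P$ of side $3\lambda$. By \eqref{eq.expand}, the curves $\mathsf x(H[a,a+\lambda e])$ in $\R^n$ are separated by a multiple of $\lambda$, and have diameter $\gtrsim|H(a+\lambda e)-Ha|$. So they have disjoint neighbourhoods of volume $\gtrsim\lambda^{n-1}|H(a+\lambda e)-Ha|$, all in a bounded set. Summing over $a$ and integrating over the translates of the lattice gives
\[
\int_B|H(a+\lambda e)-Ha|\,da\lesssim\lambda .
\]
Apply this to a basis $e_1,\dots,e_{2n}$ with $Q(e_k)>0$, and to the $O(\log(1/r))$ scales $\lambda=2^i\rho\le cr$. We find $z\in B$ with $|H(z+\lambda e_k)-Hz|\le K\lambda$ for all these $k$ and $\lambda$.

Now pass to adapted charts at $z$. At each of our scales we have points $b_1,\dots,b_{2n}$ such that $(b_k/\lambda)$ is a uniformly non-degenerate basis and $|Hb_k|\lesssim K\lambda$. Put $\langle a,b\rangle=Q(a)+Q(b)-Q(a-b)$. Applying \eqref{eq.quad} to the three pairs from $\{0,a,b\}$ gives
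\begin{equation}\label{eq.polar}
\langle Ha,Hb\rangle=\langle a,b\rangle+O\big(\max(|a|,|b|,|Ha|,|Hb|)^{2+\alpha}\big)+\text{negligible}.
\end{equation}
We only use scales $\lambda\lesssim\rho^\alpha$, for which $K^4\lambda^\alpha\to0$. Let $L_\lambda$ be the linear map with $L_\lambda b_k=Hb_k$. It has norm $O(K)$, and by \eqref{eq.polar} it preserves $\langle\cdot,\cdot\rangle$ up to $O(K^3\lambda^\alpha)$. Hence $\|L_\lambda^{-1}\|\lesssim K$, and so
\begin{equation}\label{eq.test}
|v|\lesssim K\lambda^{-1}\max_k|\langle v,Hb_k\rangle|\qquad\text{for all }v\in\R^{2n}.
\end{equation}

Let $|a|\le4\rho$, so that $|Ha|\lesssim\rho^\alpha$. If $|Ha|\ge\rho$, take $\lambda$ comparable to $|Ha|$. Then \eqref{eq.polar} and \eqref{eq.test} give $|Ha|\lesssim K\rho+K^4|Ha|^{1+\alpha}$. So $|Ha|\lesssim K\rho$ in all cases. Next take $\lambda=\rho$ and $v=Ha-L_\rho a$. We have $\langle v,Hb_k\rangle=O(K^3\rho^{2+\alpha})$, and therefore
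\[
|Ha-L_\rho a|\lesssim K^4\rho^{1+\alpha}.
\]

As $H$ preserves both coordinate planes, the off-diagonal blocks of $L_\rho$ are $O(K^4\rho^\alpha)$. Its diagonal blocks $T,T'$ then satisfy $T^\top T'=I+O(K^4\rho^\alpha)$. Thus $\|T^{-1}\|\lesssim K$ and $L_\rho-S=O(K^5\rho^\alpha)$, which proves the lemma.
\end{proof}

The approximation can be improved to any order.

\begin{lemma}\label{lem.smooth}
For every $N$ there are a ball of radius $\rho^2$ inside the flat ball, and a smooth map $\Psi$ from it to $\Gc_2$, such that $|H-\Psi|=O(r^N)$ and $\|D^k\Psi\|=O(\rho^{-2k})$ for each $k\ge1$.
\end{lemma}

\begin{proof}
Put $\tau=\rho^{\alpha/3}$ and $D_R=\{|u|\le R,|s|\le R\}$. We consider charts $\chi_i$ of $\Gc_i$ whose images contain $D_2$, with $\chi_1^{-1}(D_2)$ inside the flat ball. We require them to take $\omega_1$ and $\omega_2$ to the same multiple of $d(s\cdot du)$, this multiple being at least a power of $r$. Such a pair has \emph{accuracy} $\delta$ if:
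\begin{enumerate}
\item in each chart, the leaves through $D_1$ are graphs over the ball of radius $2$, whose generating functions have Hessian $O(\tau)$ and derivatives $O(1)$ of each higher order;
\item in these charts, $H-\mathrm{id}=O(\delta)$ on $D_1$.
\end{enumerate}
Compose the charts of Lemma \ref{lem.linear} with $\rho^{-1}$ and $\rho^{-1}S^{-1}$ respectively. The Hessians become $O(K^3\rho^\alpha)$, and the $k$th derivatives $O(K^k\rho^{k-2})$. So this pair has accuracy $\tau^2$.

Fix $m\ge1$ and put $\theta=\tau^{1/m}$. We make the following claim. \emph{If $(\chi_1,\chi_2)$ has accuracy $\delta\le\tau^2$, where $\delta$ is a power of $r$, then there is a symplectic map $\Xi$, which is $O(\tau)$-close to the identity in each $C^k$ norm, such that $(\Xi\circ\theta^{-1}\chi_1,\theta^{-1}\chi_2)$ has accuracy $\tau\delta/\theta$.}

Applying the claim $m$ times gives a pair of accuracy $\tau^{m+1}$. The total dilation factor is $(\rho\tau)^{-1}=o(\rho^{-2})$, independently of $m$. For large $m$, the map $\Psi=\chi_2^{-1}\circ\chi_1$ given by this last pair is then as required.

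To prove the claim, dilate both charts by $\theta^{-1}$, put $\ep=\delta/\theta\le\tau$, and work on $D_{10}$. Objects in the second chart carry a prime. The $k$th derivatives of the generating functions are now $O(\theta^{k-2})$. So for some fixed degree $d$, all of these functions are within $O(\tau\ep)$ in $C^1$ of polynomials of degree at most $d$.

Since $H$ matches the leaves and moves points by $O(\ep)$, we can choose the additive constants so that
\[
p_\eta=\varphi'_\eta-\varphi_\eta\quad\text{and}\quad q_\xi=\psi'_\xi-\psi_\xi
\]
are $O(\ep)$ in $C^1$. If $(u,s)$ are the coordinates of $(\eta,\xi)$ in the first chart, then \eqref{eq.crit} gives
\[
\tilde c'(\eta,\xi)-\tilde c(\eta,\xi)=p_\eta(u)+q_\xi(s)+O(\ep^2).
\]
By flatness, the alternating sums of the left side are negligible. Up to a negligible error it is therefore a function of $\eta$ plus a function of $\xi$, both $O(\ep)$. After absorbing these into the additive constants we have
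\begin{equation}\label{eq.match}
p_\eta(u)=-q_\xi(s)+O(\tau\ep).
\end{equation}

Choose a finite subset $Z$ of the unit ball of $\R^n$ on which interpolation by polynomials of degree at most $d$ is uniquely solvable. The stable leaves through $Z\times\{0\}$ and the unstable leaves through $\{0\}\times Z$ meet in a grid within $O(\tau)$ of $Z\times Z$. Let $P(u,s)$ be the polynomial, of degree at most $d$ in each of $u$ and $s$, that equals $p_\eta(u)$ on this grid. Its coefficients are $O(\ep)$.

The leaves have slope $O(\tau)$. Hence each of the functions
\begin{equation}\label{eq.errors}
p_\eta(u)-P(u,\nabla\varphi_\eta(u)),\qquad q_\xi(s)+P(\nabla\psi_\xi(s),s)
\end{equation}
is within $O(\tau\ep)$ in $C^1$ of a polynomial of degree at most $d$. Such a function is $O(\tau\ep)$ in $C^1$ as soon as it is $O(\tau\ep)$ on a small perturbation of $Z$. By \eqref{eq.match}, this applies to the leaves of the grid. Any other leaf crosses the grid leaves of the opposite family, so by \eqref{eq.match} again it applies to all leaves.

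Let $\Xi$ be the time-one map of $\dot u=-\partial_sP$, $\dot s=\partial_uP$. It is $O(\ep)$-close to the identity in each $C^k$ norm, so it preserves (1). Up to $O(\ep^2)$, it takes the graph of $\nabla\varphi$ to that of $\nabla[\varphi+P(u,\nabla\varphi)]$, and the graph of $\nabla\psi$ to that of $\nabla[\psi-P(\nabla\psi,s)]$. By our bound on \eqref{eq.errors}, it takes each leaf of the first chart to within $O(\tau\ep)$ of the corresponding leaf of the second. By transversality $H-\Xi=O(\tau\ep)$ on $D_2$, and the claim follows.
\end{proof}

We now use the flow to spread this regularity.

\begin{lemma}\label{lem.c1}
If there is a flat sequence, then $H$ is $C^1$ on all of $\Gc_1$.
\end{lemma}

\begin{proof}
Here $\Phi^t$ denotes the geodesic flow of $\g_1$. Choose a continuous equivariant map $v\mapsto\hat v$ from $S_{\g_1}X$ to $S_{\g_2}X$ that preserves endpoints. Let $H_v$ be the endpoint-preserving map between the strong unstable leaves of $v$ and $\hat v$, written in exponential coordinates on these leaves. The maps $H_v$ fix $0$, depend continuously on $v$, and are equicontinuous. For a large fixed $T$ we have
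\[
H_{\Phi^Tv}=B_v\circ H_v\circ A_v,
\]
where $A_v$ is induced by $\Phi^{-T}$, and $B_v$ by the flow of $\g_2$ over a bounded time. Near $0$ these maps have uniformly bounded derivatives, with $\|DA_v\|\le1/2$ and $\|DB_v\|\le\Lambda$, say, where $\Lambda\ge1$.

Fix $k\ge3$ with $\Lambda2^{-k}\le1/8$. Given a small $\ep>0$, choose a small $\beta>0$ such that $|H_v|\le\ep/2$ on the ball of radius $\beta$. We claim that, if $\ep$ is small enough, every smooth $f$ on this ball with $|f|\le\ep$ satisfies
\begin{equation}\label{eq.LY}
\|D^k(B_v\circ f\circ A_v)\|\le\tfrac12\|D^kf\|+C.
\end{equation}
In the chain rule, the term containing $D^kf$ is at most $\|D^kf\|/8$. Every other term is bounded by $C_k\prod_{i=1}^l\|D^{j_i}f\|$, where $J=\sum j_i\le k$, and $l\ge2$ if $J=k$. Put $Y=\|D^kf\|+\ep\beta^{-k}$. The interpolation inequality $\|D^jf\|\le C_k\ep^{1-j/k}Y^{j/k}$ bounds such a term by $C_k\ep Y$ if $J=k$, and by $C_kY^{J/k}$ if $J<k$. This proves \eqref{eq.LY}.

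Take a vector over the centre of the ball in Lemma \ref{lem.smooth}, lying in a fixed compact set. Let $v$ be any point of its strong unstable disc of radius $c\rho^2$. Restrict $\Psi$ to this leaf and compose it with a smooth retraction onto the corresponding leaf of $\Gc_2$. This gives a map $f_0$ on the ball of radius $c\rho^2$, with $|f_0-H_v|=O(r^N)$ and $\|f_0\|_{C^k}=O(\rho^{-2k})$.

Put $v_t=\Phi^{tT}v$ and $f_{t+1}=B_{v_t}\circ f_t\circ A_{v_t}$. As long as $\Lambda^tr^N\to0$, the map $f_t$ is defined on the ball of radius $\min(\beta,2^tc\rho^2)$ and is within $o(1)$ of $H_{v_t}$ there. After $O(\log(1/r))$ steps this radius is $\beta$, and $\|f_t\|_{C^k}=O(r^{-C'})$ by the chain rule, with $C'$ independent of $N$. We then apply \eqref{eq.LY} repeatedly. We get $\|D^kf_t\|\le2C+1$ at time $t=\lceil C''\log(1/r)\rceil$, where $C''$ is independent of $N$ and is large enough that $2^t\rho^2\to\infty$. Now choose $N$ so that $\Lambda^tr^N\to0$ for this $t$.

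As $v$ varies, $v_t$ covers an unstable disc whose radius tends to infinity. So we may make $v_t$ converge, modulo $\G$, to any given vector $v_*$. By the Arzel\`a--Ascoli theorem, $H_{v_*}$ is $C^{k-1}$ with bounds independent of $v_*$. Thus $H$ is uniformly $C^2$ along unstable leaves. The flip $(\eta,\xi)\mapsto(\xi,\eta)$ is smooth for both structures, so the same holds along stable leaves. A continuous map that is uniformly $C^2$ along two such transverse foliations is $C^1$ \cite{Jou}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.uc}]
Suppose that there is a flat sequence. Flow an unstable disc of radius $cr$ over each flat ball for a time $C\log(1/r)$. The images become dense modulo $\G$. For large $C'$, a ball of radius $r^{C'}$ about any point of the image flows back to a set lying over the flat ball. Since cross ratios are $\G$-invariant, every $z\in\Gc$ is thus a limit of the centres of some flat sequence.

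On these balls we divide \eqref{eq.quad} by the square of the radius, and pass to the limit using Lemma \ref{lem.c1}. It follows that $D_zH$ matches the quadratic forms $w\mapsto\omega_i(w^s,w^u)$, where $w^s,w^u$ are the stable and unstable components of $w$. It also preserves the two Lagrangian subspaces. Hence $H^*\omega_2=\omega_1$ everywhere.

By Stokes' theorem, $\Delta_1=\Delta_2$ for small quadrilaterals. In \eqref{eq.period} we can join $\gamma^-$ to $\gamma^+$, and $\xi$ to $\gamma\xi$, by disjoint arcs in the sphere $\partial X$. (If $n=1$, we first replace $\gamma$ by $\gamma^2$, so that $\xi$ and $\gamma\xi$ lie on the same side of the axis.) Subdividing the product of these arcs and adding cross ratios gives $\ell_1[\gamma]=\ell_2[\gamma]$ for every $\gamma$. This contradicts the hypothesis.
\end{proof}

\subsection{Cross ratios across typical words}\label{sec.typical}
From now on $\ell_1\ne\ell_2$. The points in Proposition \ref{prop.uc} might lie in a set of very small measure, which a typical ray would not see. We now exclude this.

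For a word $w$ with infinite left extensions $a,a'$ and infinite right extensions $b,b'$, put
\[
\Theta_w(a,a';b,b')=(\Delta_1-\Delta_2)\big(z(awb),z(a'wb')\big).
\]
Here the origin may be placed anywhere in $w$. Write $\delta(w)=|w|_{\g_1}-|w|_{\g_2}$. By \eqref{eq.four}, if the four extensions on the right side below are truncated to length at least $l$, then
\begin{equation}\label{eq.trunc}
\Theta_w(a,a';b,b')=\delta(awb)-\delta(a'wb)-\delta(awb')+\delta(a'wb')+O(e^{-\kappa l}).
\end{equation}
Also $\Theta_w=O(e^{-2\kappa L})$ if $w$ has length $2L+1$.

We call a word $w$ of length $2L+1$ \emph{$(C,m)$-good} if one can prescribe the $m$ symbols of each of $a,a',b,b'$ next to $w$ in such a way that $|\Theta_w|\ge e^{-CL}$, whatever the other symbols are.

\begin{proposition}\label{prop.good}
There are $C,m$ such that, for all large $L$, the $(C,m)$-good words of length $2L+1$ have total $\mu$-measure at least $1/2$.
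\end{proposition}

We need a lemma on compositions of contractions.

\begin{lemma}\label{lem.fd}
Let $(F_y)_{y\in\Sigma}$ be a Borel family of smooth maps from a ball about $0$ in $\R^q$ to $\R^q$, with $F_y(0)=0$. Assume that their derivatives of each order, the matrices $DF_y(0)^{-1}$, and the products $DF_{\sigma^{-t}y}(0)\cdots DF_y(0)$ are uniformly bounded. Let $\kappa,N>0$. Then the following holds for $\mu$-almost every $y$.

If $Y$ is compact and $J_t:Y\to\R^q$, $t\ge t_0$, are continuous maps with $J_{t+1}=F_{\sigma^{-t}y}\circ J_t$ and $J_t=O(e^{-\kappa t})$, then there is a finite-dimensional space $V\subset C(Y)$ such that every coordinate of $J_t$ is within $O(e^{-Nt})$ of $V$.
\end{lemma}

\begin{proof}
By shifting $y$ we may assume that $t_0=0$. Put $N'=N+2$ and take $k$ with $\kappa k\ge2N'+2$. Let $\mathcal P$ be the space of polynomials on $\R^q$ of degree at most $k$ that vanish at $0$. Let $A_tp$ be the Taylor polynomial of degree $k$ of $p\circ F_{\sigma^{-t}y}$, and define $E_t:\mathcal P\to C(Y)$ by $E_tp=p\circ J_t$. Then
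\[
\|E_{t+1}-E_tA_t\|=O(e^{-\kappa kt}).
\]

The products $A_{j,t}=A_j\cdots A_{t-1}$ form a cocycle whose generator is bounded and has bounded inverse. It is block triangular with respect to degree, and its diagonal blocks are bounded. So $\|A_{0,t}\|=O(e^t)$. Oseledets' theorem gives splittings $\mathcal P=\mathcal P'_t\oplus\mathcal P''_t$, corresponding to the exponents $\ge-N'$ and $<-N'$, such that $A_t$ takes the splitting at $t+1$ to that at $t$. The projections have norm $O(e^t)$, and
\[
\|A_{0,t}^{-1}|_{\mathcal P'_0}\|=O(e^{(N'+1)t}),\qquad \|A_{j,t}|_{\mathcal P''_t}\|=O(e^{t-N'(t-j)}).
\]

On $\mathcal P'_0$, the maps $E_tA_{0,t}^{-1}$ have successive differences $O(e^{-(N'+1)t})$. So they converge to a map $E_\infty$. Put $V=E_\infty\mathcal P'_0$. On $\mathcal P'_t$ we then have $E_t=E_\infty A_{0,t}+O(e^{-N't})$. On $\mathcal P''_t$ we have
\[
E_t=E_0A_{0,t}+\sum_{j<t}(E_{j+1}-E_jA_j)A_{j+1,t}=O(e^{(1-N')t}).
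\]
Apply these two estimates to the components of the coordinate functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.good}]
For $x\in\Sigma$ let $w=x_{-L}\cdots x_L$, with the origin at its middle letter, and put
\[
K_{x,L}(a,b)=(\Delta_1-\Delta_2)(z(x),z(awb)).
\]
Then $\Theta_w$ is the alternating sum of four values of $K_{x,L}$.

\emph{The supremum of $K_{x,L}$.} For a symbol $i$, let $U_i^\pm=\{x^\pm:x_0=i\}$. For each sign, the $\G$-translates of these compact sets cover $\partial X$. By Baire's theorem one of them has interior, and by irreducibility all of them do. The set of all $z(awb)$ is a product of translates of two such sets by words of length $L$. The labels act by bi-Lipschitz maps for a visual distance, so this product contains a ball of radius $e^{-O(L)}$. Proposition \ref{prop.uc} gives $C_0$ such that, for all $x$ and large $L$,
\begin{equation}\label{eq.sup}
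\|K_{x,L}\|_\infty\ge e^{-C_0L}.
\end{equation}

\emph{Approximation.} Put $N=C_0+1$. We claim that for almost every $y$ there is a finite-dimensional space $V_y$ of continuous functions of $b$ such that
\begin{equation}\label{eq.approx}
\sup_a\operatorname{dist}\big(K_{\sigma^{-L}y,L}(a,\cdot),V_y\big)=O_y(e^{-NL}).
\end{equation}
It suffices to treat $\Delta_1$ and $\Delta_2$ separately. Put $x=\sigma^{-L}y$ and use an adapted chart of $\Gc_i$ at $z(x)$. Let $\varphi,\psi$ generate the leaves of $z(awb)$, with $\varphi(0)=\psi(0)=0$. Then $\varphi$ depends only on $a$, and $\psi$ only on $b$. By \eqref{eq.crit},
\[
\Delta_i(z(x),z(awb))=\operatorname{crit}\big(\varphi(u)+\psi(s)-u\cdot s\big).
\]
The critical point is uniformly non-degenerate and exponentially close to $0$. So for a large fixed $k$, replacing $\psi$ by its Taylor polynomial of degree $k+1$ changes the critical value by $O(e^{-NL})$. Let $J_L(b)$ be the $k$-jet of $\nabla\psi$ at $0$. By the implicit function theorem, the new critical value is a smooth function of $J_L(b)$ near $0$, with bounds independent of $a$, $x$ and $L$.

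The transition between the charts at $z(y)$ and $z(\sigma^{-1}y)=\bar y_{-1}z(y)$ preserves the coordinate planes. It therefore induces a smooth map $F_y$ on small $k$-jets, at $s=0$, of graphs over the $s$-plane. We have $F_y(0)=0$ and $J_{L+1}=F_{\sigma^{-L}y}\circ J_L$.

If the derivative of the transition at $0$ is $\operatorname{diag}(U,W)$, then $DF_y(0)$ is block triangular. Its diagonal blocks are the maps $P\mapsto U\circ P\circ W^{-1}$ on homogeneous polynomial maps. The transitions follow the geodesic flow backwards. So the products of the $U$, and those of the $W^{-1}$, contract exponentially and uniformly. The same is then true of the products of the $DF_y(0)$, and all orbits starting near $0$ converge exponentially. By the $C^\infty$ continuity of the leaves, $J_L\to0$ uniformly. Hence $J_L$ decays exponentially, and Lemma \ref{lem.fd} applies.

By Taylor's theorem, the critical value is within $O(e^{-NL})$ of a polynomial in $J_L(b)$ with bounded degree and coefficients. So \eqref{eq.approx} holds with $V_y$ spanned by products, of bounded length, of constants and elements of the spaces given by the lemma.

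\emph{Equicontinuity.} The unit ball of $V_y$ is equicontinuous. By \eqref{eq.sup} and \eqref{eq.approx}, for almost every $y$ there is a least integer $m^+(y)$ with the following property. If $L\ge m^+(y)$ and $x=\sigma^{-L}y$, then changing $b$ beyond its first $m^+(y)$ symbols changes $K_{x,L}(a,b)$ by at most $\|K_{x,L}\|_\infty/16$. Reversing time gives a function $m^-$ for the variable $a$. Both are measurable.

Since $\mu$ is invariant, there is $m$ such that for every $L$ we have $m^+(\sigma^Lx)\le m$ and $m^-(\sigma^{-L}x)\le m$ with probability at least $1/2$. For such an $x$ and large $L$, let $(a,b)$ maximise $|K_{x,L}|$, and write $x=a'wb'$. Then $|\Theta_w(a,a';b,b')|=\|K_{x,L}\|_\infty$. Changing symbols further than $m$ from $w$ changes $\Theta_w$ by at most half of this. By \eqref{eq.sup}, $w$ is $(C_0+1,m)$-good.
\end{proof}

\subsection{Anti-concentration}

\begin{proposition}\label{prop.anti}
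Suppose that $\ell_1\neq\ell_2$. Let $\Omega\subset\G$ be finite and let $B>0$. There is $C$ such that the following holds for all integers $R\ge C$ and $k\ge2R$, and all $h\in\Omega$. Given any values of $x_0,\dots,x_{k-R-1}$, the conditional probability that $\gamma=\gamma_k(x)h$ satisfies
\begin{equation}\label{eq.event}
|\ell_1[\gamma]-\ell_2[\gamma]|\le R^{-C}\quad\text{and}\quad(\gamma^{-1}o|\gamma o)_\g\le\sqrt R
\end{equation}
is at most $R^{-B}$.
\end{proposition}

\begin{proof}
Let $C_1-1$ and $m$ be the constants of Proposition \ref{prop.good}. Decrease $\kappa$ if necessary, so that the $l$th variation of the potential of $\mu$ is $O(e^{-\kappa l})$. Fix an integer $J>5B$. Choose integers $L_1<\dots<L_J$, all of order $\log R$, with
\[
e^{-\kappa L_1}\le R^{-1},\qquad e^{-\kappa L_{j+1}}\le R^{-1}e^{-C_1L_j}.
\]
Put $p=J\lfloor\sqrt R\rfloor$ and decompose
\[
x_0\cdots x_{k-1}=s_0\,a_1w_1b_1\,s_1\,a_2w_2b_2\,s_2\cdots a_pw_pb_p\,s_p .
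\]
Here $s_0$ has length $k-R$. The words $a_i$, $b_i$ and $s_1,\dots,s_{p-1}$ have length $\lfloor R^{1/4}\rfloor$. For each $j$, exactly $\lfloor\sqrt R\rfloor$ of the $w_i$ have length $2L_j+1$, and we say that they are of type $j$. The remaining word $s_p$ has length at least $R/2$.

\emph{Conditioning.} Given all symbols outside $a_iw_ib_i$, the word $w_i$ is good with probability at least some $c>0$. This follows from Proposition \ref{prop.good}, the Gibbs property and mixing. So, outside an event of conditional probability $O(e^{-c\sqrt R})$, there are at least $c\sqrt R$ good words of each type. (We allow $c$ to decrease from line to line.) We now fix all symbols of $x$ outside the blocks $a_i,b_i$, and assume that this is the case.

The conditional law of these $2p$ blocks is given by the Gibbs specification. Distinct blocks are separated by at least $2L_1$ fixed symbols. So the energy of a filling is a sum of functions of single blocks, up to $O(pe^{-\kappa L_1})=O(1)$. Hence the conditional law is at most a constant times a product law. In this product law, every admissible choice of the $m$ symbols of $a_i$ or $b_i$ next to $w_i$ has probability at least $c$. We may therefore assume that the blocks are independent.

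Suppose that some filling satisfies the second condition in \eqref{eq.event}, since otherwise there is nothing to prove. The words $s_0$ and $s_p$ have length at least $R/2$. By \eqref{eq.strong}, for each $\g_i$ the product $(\gamma^{-1}o|\gamma o)$ is then $O(\sqrt R)$, and is independent of the filling up to $O(e^{-cR})$. By \eqref{eq.length} and \eqref{eq.four},
\[
\ell_1[\gamma]-\ell_2[\gamma]=\mathrm{const}+\sum_{i=1}^pY_i+O(e^{-cR^{1/4}}),\qquad Y_i=\delta(s_{i-1}a_iw_ib_is_i).
\]
Put $T=e^{C_1L_J}$, which is at most a power of $R$. It suffices to show that $\sum Y_i$ lies in any given interval of length $1/T$ with probability $O(R^{-J/5})$. By Esseen's inequality \cite{Ess}, this probability is at most a constant times
\begin{equation}\label{eq.esseen}
\frac1T\int_{-T}^T\prod_{i=1}^p|\mathbb Ee^{\mathrm itY_i}|\,dt .
\end{equation}

\emph{The Fourier estimate.} Let $a'_i,b'_i$ be independent copies of $a_i,b_i$, and put
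\[
\Theta_i=Y_i(a_i,b_i)-Y_i(a_i',b_i)-Y_i(a_i,b_i')+Y_i(a_i',b_i').
\]
Two applications of the Cauchy--Schwarz inequality give
\[
|\mathbb Ee^{\mathrm itY_i}|^4\le\mathbb E\cos t\Theta_i\le\exp\big(-\mathbb E(1-\cos t\Theta_i)\big).
\]
If $w_i$ is good of type $j$, then by \eqref{eq.trunc} the variable $\Theta_i$ lies in
\[
I_j=\{\theta:e^{-C_1L_j}\le|\theta|\le e^{-\kappa L_j}\}
\]
with probability at least $c$. So there are probability measures $\lambda_j$ on $I_j$ such that the integrand in \eqref{eq.esseen} is at most $\exp(-c\sqrt R\sum_j\int(1-\cos t\theta)\,d\lambda_j(\theta))$. By Jensen's inequality, it is enough to bound
\[
\frac1T\int_{-T}^T\exp\Big(-c\sqrt R\sum_{j=1}^J(1-\cos t\theta_j)\Big)dt
\]
uniformly over $\theta_j\in I_j$.

Let $Z_j=\{t:\operatorname{dist}(t\theta_j,2\pi\mathbb Z)\le R^{-1/5}\}$. Outside $\bigcap_jZ_j$, the integrand is at most $e^{-cR^{1/10}}$. The set $Z_j$ occupies a proportion $O(R^{-1/5})$ of any interval of length at least $1/|\theta_j|$. Moreover $T\ge1/|\theta_J|$, and each component of $Z_{j+1}$ has length at least $1/|\theta_j|$. So $\bigcap_jZ_j$ occupies a proportion $O(R^{-J/5})$ of $[-T,T]$, as required.
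\end{proof}

\subsection{Concluding the proof}\label{sec.conclude}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix a rational $\ep\in(0,1/2)$, a finite set $\Omega\subset\G$, and integers $C,j$. Take an integer $q=q(C,\ep)$ with $(C\ep+2)(n+1)<q\ep$. Let $\mathcal C$ be the set of pairs of metrics in $\Mc(q,j)$ for which the conclusion of Proposition \ref{prop.anti} holds with $\Omega$, $B=2/\ep$ and this $C$. Every pair with different marked length spectra lies in $\mathcal C$ for some $C$ and $j$.

For large $N$ put $R=\lceil N^\ep\rceil$. By \eqref{eq.net}, $\mathcal C$ contains an $R^{-C}N^{-2}$-net with at most $e^R$ elements. Let $\mathcal B_N$ be the following event: for some pair in the net there are times $2R\le k_1<\dots<k_R\le N$ with gaps at least $R$, and elements $h_i\in\Omega$, such that every $\gamma_{k_i}(x)h_i$ satisfies \eqref{eq.event}.

The conditions at $k_1,\dots,k_{i-1}$ involve only $x_0,\dots,x_{k_i-R-1}$. So successive conditioning gives
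\[
\mu(\mathcal B_N)\le e^R(N\#\Omega)^RR^{-BR}\le(e\,\#\Omega/N)^R.
\]
This is summable, so almost every $x$ lies in only finitely many $\mathcal B_N$.

Take such an $x$ that also satisfies Lemma \ref{lem.cancel}, and let $(\g_1,\g_2)\in\mathcal C$. For $k\le N$ and $h\in\Omega$, passing to a nearest pair in the net changes the lengths of $[\gamma_k(x)h]$ by $O(R^{-C}N^{-1})$. So if $N$ is large, $2R\le k\le N$, and $\ell_{\g_1}=\ell_{\g_2}$ on this class, then \eqref{eq.event} holds for the pair in the net. Since $x\notin\mathcal B_N$,
\[
\#\{k\le N:\ell_{\g_1}[\gamma_k(x)h]=\ell_{\g_2}[\gamma_k(x)h]\text{ for some }h\in\Omega\}\le2R+R^2=O(N^{2\ep}).
\]
There are only countably many choices of $(\ep,\Omega,C,j)$. By \eqref{eq.ray}, the first assertion of the theorem follows.

For the second, suppose that $k_i\le i^d$ for infinitely many $i$. Then there are infinitely many $N$ such that at least $N^{1/d}$ of the $k_i$ lie in $[1,N]$. So two different marked length spectra cannot agree on all the classes $[\xi_{k_i}]$.
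\end{proof}

\section{Beyond polynomial growth}\label{sec.beyond}

We recall some standard statistical properties of $\mu$ \cite{PP,DP}. Below, $f$ and $f'$ are H\"older functions of mean zero, $\|\cdot\|$ is a fixed H\"older norm, and
\[
V(f,f')=\lim_{N\to\infty}\frac1N\int S_Nf\,S_Nf'\,d\mu .
\]
\begin{enumerate}
\item[(P1)] The function $f$ is cohomologous to a reverse martingale difference $\tilde f$. Both $\tilde f$ and the transfer function have norm $O(\|f\|)$ for a smaller H\"older exponent. We have $V(f,f)=\int\tilde f^2d\mu$, which vanishes only for coboundaries. The Azuma--Hoeffding inequality gives
\begin{equation}\label{eq.azuma}
\mu\Big(\max_{t\le N}|S_tf|\ge\lambda\sqrt N\|f\|\Big)\lesssim e^{-c\lambda^2}.
\end{equation}
\item[(P2)] By exponential mixing, the sums of $f$ and $f'$ over intervals $I,I'$ have covariance $|I\cap I'|V(f,f')+O(\|f\|\|f'\|)$. The joint cumulant of four sums over subintervals of $[0,N]$ is $O(N)$ times the product of the four norms.
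\item[(P3)] If $V(f,f)>0$, then for some $\beta>0$ the process $S_tf$ can be coupled to a Brownian motion of variance $V(f,f)$ with almost sure error $o(t^{1/2-\beta})$.
\end{enumerate}

\subsection{Prescribed sequences of times}

\begin{proof}[Proof of Theorem \ref{thm.sparse}]
Put $f=f_{\g_1}-f_{\g_2}$ and $Z_k(f)=S_{t(k)}f(x)/\sqrt k$. By \eqref{eq.ray} and Lemma \ref{lem.cancel}, we need a set $B\subset A$ along which $|Z_k(f)|\to\infty$ whenever $\ell_{\g_1}\ne\ell_{\g_2}$. If $\int f\,d\mu\ne0$, this holds along all of $\N$ for every $\mu$-generic $x$.

Let $q=3(n+1)$. Let $K_j$ be the set of those $f$ that have mean zero and come from $\g_1,\g_2\in\Mc(q,j)$. If $\h,\h'\in\Mc(q,j)$ are $\eta$-close in $C^0$, then truncating the limit defining $f_\h$ gives
\[
\|f_\h-f_{\h'}\|_\infty\lesssim\inf_{k\ge1}(k\eta+e^{-\kappa k})\lesssim\eta^{2/3}.
\]
These functions are uniformly H\"older. After halving the exponent we get $\|f_\h-f_{\h'}\|\lesssim\eta^{1/3}$. By \eqref{eq.net}, $K_j$ has $\eta$-nets of size $\exp(O(1/\eta))$ for this norm. We replace $K_j$ by its closure, which is compact.

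We have $t(k)/k\to1/\int\mathfrak r\,d\mu$ almost surely. By (P3) and linearity, the finite-dimensional distributions of $Z_k$ converge to those of a centred Gaussian process with covariance $V/\int\mathfrak r\,d\mu$. By \eqref{eq.azuma} the increments of $Z_k$ are uniformly sub-Gaussian, and the entropy integral of $K_j$ converges. So the convergence holds in law in $C(K_j)$ \cite[Sections 1.5 and 2.2]{VW}.

If $f'$ is in the span of $K_j$, then $V(\cdot,f')$ belongs to the Cameron--Martin space of the limit, and hence to its support. So for every $\eta>0$ the random variable
\[
\liminf_{k\in A}\ \sup_{f\in K_j}|Z_k(f)-V(f,f')|
\]
is at most $\eta$ with positive probability. It is $\sigma$-invariant, because replacing $x$ by $\sigma x$ changes $Z_k$ by $O(k^{-1/2})$. By ergodicity it vanishes almost surely.

By separability we can choose multiples $f_1,f_2,\dots$ of elements of $\bigcup_jK_j$, with $V(f_i,f_i)=1$, such that every $f\in\bigcup_jK_j$ with $V(f,f)>0$ has $V(f,f_i)\ne0$ for some $i$. Put $f^{(j)}=\sum_{i\le j}j^{\,j+1-i}f_i$. We apply the previous paragraph to a set $K_{j'}\supset K_j$ whose span contains $f^{(j)}$. For almost every $x$, we find $k_1<k_2<\cdots$ in $A$ with
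\[
\sup_{f\in K_j}|Z_{k_j}(f)-V(f,f^{(j)})|\le1 .
\]
Suppose that $f$ has mean zero and $\ell_{\g_1}\ne\ell_{\g_2}$. Then $V(f,f)>0$. If $i$ is the first index with $V(f,f_i)\ne0$, then
\[
|V(f,f^{(j)})|\ge j^{\,j+1-i}\big(|V(f,f_i)|-O(1/j)\big)\longrightarrow\infty.
\]
So we may take $B=\{k_j:j\ge1\}$.
\end{proof}

\subsection{Optimality}
Call $\h\in\Mc$ \emph{balanced} if $\int f_\h\,d\mu=\int f_\g\,d\mu$. For a finite set $E$ of conjugacy classes, let $\mathcal Z(E)$ be the set of balanced metrics with $\ell_\h=\ell_\g$ on $E$.

\begin{lemma}\label{lem.step}
Let $\h\in\mathcal Z(E)$ with $\ell_\h\ne\ell_\g$, and let $q\ge6$. There is $c>0$ such that, for $\mu$-almost every $x$ and every rough geodesic ray $(\xi_k)$ to $x^+$, the following holds for infinitely many $N$. There is $\h'\in\mathcal Z(E)$ with $\|\h'-\h\|_{C^q}\le N^{-c}$ such that $\ell_{\h'}[\xi_k]=\ell_\g[\xi_k]$ for at least $N^c$ indices $k=O(N)$.
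\end{lemma}

\begin{proof}
Choose an open ball $\mathcal O\subset M$ that misses the closed $\h$-geodesics of $E$. For small $u\in C_c^\infty(\mathcal O)$, the metric $\h_u=e^{2u}\h$ has the same lengths as $\h$ on $E$. We use two known results.
\begin{itemize}
\item By structural stability, there is a $C^2$ map $u\mapsto a_u$ from a neighbourhood of $0$ in $C^q(M)$ to a H\"older space on $S_\h M$, such that $\ell_{\h_u}$ is given by integrating $a_u$ over closed $\h$-geodesics \cite{LMM}, \cite[Section 2]{GKL}.
\item Let $Iu$ be the collection of averages of $u$ over closed $\h$-geodesics. The stability estimate for the X-ray transform in \cite{GL} gives $\|u\|_{H^{-2}}\lesssim\|Iu\|_\infty^{\vartheta}\|u\|_{C^1}^{1-\vartheta}$ for some $\vartheta\in(0,1)$.
\end{itemize}

A H\"older orbit equivalence between the flows of $\g$ and $\h$ associates a segment of $\h$-geodesic to each $x\in\Sigma$. Integrating $a_u$ over these segments and subtracting $f_\g$, we get a $C^2$ map $u\mapsto\mathcal F(u)$ into a H\"older space on $\Sigma$. By Liv\v sic's theorem, $\mathcal F(u)$ is cohomologous to $f_{\h_u}-f_\g$, with uniformly bounded transfer functions. Put $L=D\mathcal F(0)$. By the first variation formula, $Lu$ is cohomologous to the integral of $u$ over the segment.

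Fix a non-zero $u_0\ge0$ in $C_c^\infty(\mathcal O)$, so that $\int Lu_0\,d\mu>0$. For small $u$ with $\int Lu\,d\mu=0$, the implicit function theorem gives $s(u)=O(\|u\|_{C^q}^2)$ such that $\h_{u+s(u)u_0}$ is balanced. Then
\[
\mathcal F(u+s(u)u_0)=\mathcal F(0)+Lu+\mathcal R(u).
\]
All three terms have mean zero, $\mathcal R$ is Lipschitz, and $\|\mathcal R(u)\|\lesssim\|u\|^2_{C^q}$.

\emph{A family of perturbations.} Put $m=\lceil N^c\rceil$ and $p=m^{200}$. The exponents hidden in $m^{O(1)}$ below do not depend on $c$. So by taking $c$ small, we can make these factors smaller than any fixed power of $N$.

Take $p+1$ rescaled copies of a bump function, with disjoint supports of diameter comparable to $1/p$ in $\mathcal O$. On their span, the $C^q$ and $H^{-2}$ norms are comparable up to $m^{O(1)}$. Let $U$ be a $p$-dimensional subspace of this span on which $\int Lu\,d\mu=0$. If $u\in U$ has $\|u\|_{C^q}=1$, then $\|Iu\|_\infty\ge m^{-O(1)}$. So the function $\widetilde{Lu}$ of (P1) has supremum norm at least $m^{-O(1)}$. Being H\"older, it is of this size on a cylinder of length $O(\log m)$. Hence $V(Lu,Lu)\ge m^{-O(1)}$. So $U$ has a basis $u_1,\dots,u_p$ with $\|u_l\|_{C^q}\le m^{O(1)}$, such that the functions $f_l=Lu_l$ are $V$-orthonormal. For $a\in\R^p$ put $u(a)=\sum a_lu_l$.

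\emph{Three likely events.} Let $\beta$ be given by (P3) for $\mathcal F(0)$, with $\beta<1/2$. We claim that each of the following has probability tending to $1$ as $N\to\infty$.
\begin{enumerate}
\item[(a)] There are times $0=t_0<t_1<\dots<t_m\le N$, with gaps at least $Nm^{-4}/2$, such that $|S_{t_i}\mathcal F(0)|\le N^{1/2-\beta}$.
\item[(b)] The vectors $W_t=(pN)^{-1/2}(S_tf_l)_{l\le p}$ satisfy $|W_s\cdot W_t-\min(s,t)/N|\le m^{-6}$ for all $s,t\le N$.
\item[(c)] We have $|S_t\mathcal R(u(a))|\le N^{1/2-\beta}m^{O(1)}$ for all $t\le N$ and $|a|\le N^{-\beta/2}$.
\end{enumerate}

A Brownian motion started at $0$ has no zero in $[m^{-4},m^{-1}]$ with probability $O(m^{-3/2})$. Using the strong Markov property $m$ times, and then (P3), gives (a).

For (b), divide $[0,N]$ into $G=m^{50}$ nearly equal intervals. By (P2), $W_s\cdot W_t$ has mean $\min(s,t)/N+O(m^{O(1)}/N)$ and variance $O(1/p+m^{O(1)}/N)=O(1/p)$. By Chebyshev's inequality, the error in (b) is $O(m^{-7})$ at all pairs of endpoints, except with probability $O(G^2m^{14}/p)$. By (P1), (P2), Doob's inequality and convexity, the oscillation of $W$ over one interval has fourth moment $O(G^{-2})$. So all these oscillations are at most $m^{-7}$, except with probability $O(m^{28}/G)$. This gives (b).

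For (c), note that $\|\mathcal R(u(a))\|\le N^{-\beta}m^{O(1)}$. Apply \eqref{eq.azuma} with $\lambda=p$ on an $N^{-2}$-net of the ball of parameters. This net has $\exp(O(p\log N))$ points, and $\mathcal R$ is Lipschitz, so (c) follows.

\emph{Solving the equations.} Almost every $x$ satisfies (a)--(c) for infinitely many $N$. Take a large such $N$, and choose $k_1<\dots<k_m$ with $t(k_i)=t_i+O(1)$. For $|a|\le N^{-\beta/2}$, put $\h(a)=\h_{u(a)+s(u(a))u_0}\in\mathcal Z(E)$. Let $\mathbf M$ be the $m\times p$ matrix $(S_{t_i}f_l)$. By Lemma \ref{lem.cancel}, (a) and (c),
\[
\big(\ell_{\h(a)}[\xi_{k_i}]-\ell_\g[\xi_{k_i}]\big)_{i\le m}=\mathbf Ma+\mathbf e(a),\qquad|\mathbf e(a)|\le N^{1/2-\beta}m^{O(1)},
\]
and $\mathbf e$ is continuous.

The least eigenvalue of the matrix $(\min(t_i,t_j))_{1\le i,j\le m}$ is at least a quarter of the least gap. So by (b), the least eigenvalue of $\mathbf M\mathbf M^\top$ is at least $pN(m^{-4}/8-m^{-5})\ge N$. Hence $\mathbf M$ has a right inverse $\mathbf M^+$ of norm at most $N^{-1/2}$. For small $c$, the map $a\mapsto-\mathbf M^+\mathbf e(a)$ preserves the ball $|a|\le N^{-\beta/2}$. By Brouwer's theorem it has a fixed point $a$, and then $\mathbf Ma+\mathbf e(a)=0$. Finally $\|\h(a)-\h\|_{C^q}\le N^{-\beta/2}m^{O(1)}\le N^{-c}$, so we may take $\h'=\h(a)$.
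\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
For each finite set $E$, choose a countable $C^\infty$-dense subset $\mathcal S(E)\subset\mathcal Z(E)$. Almost every $x$ satisfies Lemma \ref{lem.step} simultaneously for all $E$, all $q$, and all $\h\in\mathcal S(E)$ with $\ell_\h\ne\ell_\g$. Fix such an $x$ and a rough geodesic ray to $x^+$.

Perturb $\g$ so that the length of one closed geodesic changes and that of another does not, and then rescale. This gives a balanced metric whose marked length spectrum differs from $\ell_\g$. So there is $\h_0\in\mathcal S(\emptyset)$ with $\ell_{\h_0}\ne\ell_\g$. Fix a complete distance defining the $C^\infty$ topology on symmetric $2$-tensors. Choose $\ep_0>0$ such that the closed $\ep_0$-ball about $\h_0$ consists of metrics in $\Mc$ whose marked length spectra differ from $\ell_\g$.

Put $E_0=\emptyset$. We construct finite sets $E_j\supset E_{j-1}$, metrics $\h_j\in\mathcal S(E_j)$ within $2^{-j}\ep_0$ of $\h_{j-1}$, and integers $N_j\ge j$ such that
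\[
\#\{k\le N_j:[\xi_k]\in E_j\}\ge F(N_j).
\]
To do so, apply Lemma \ref{lem.step} to $\h_{j-1}$, choosing first $q$ and then $N$ large. Add the new classes to $E_{j-1}$ to form $E_j$. There are enough of them, because $F$ is subpolynomial. Then replace $\h'\in\mathcal Z(E_j)$ by a nearby element $\h_j$ of $\mathcal S(E_j)$.

The limit $\h=\lim\h_j$ lies in the closed $\ep_0$-ball, so $\h\in\Mc$ and $\ell_\h\ne\ell_\g$. By continuity of lengths, $\ell_\h=\ell_\g$ on every $E_j$. This proves the theorem.
\end{proof}

\end{document}
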